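\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{rem}[lem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\M}{\mathbb{M}_d}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hA}{\widehat{A}_T}
\newcommand{\hK}{\widehat{K}_T}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tS}{\widetilde{\Sigma}}
\newcommand{\demend}{\hfill$\Box$\medskip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Sharp large deviations for the Ornstein--Uhlenbeck process in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
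\maketitle

\begin{abstract}
We find the exact asymptotics, prefactor included, of tail probabilities for the maximum likelihood estimator of the drift matrix of a $d$-dimensional Ornstein--Uhlenbeck process. The main tool is an explicit expansion of a joint density. Its relative error is the same for all drift matrices, and stays uniform when the endpoint of the path is exponentially large. For every drift matrix, it gives complete expansions for regular semialgebraic events avoiding an explicit null set. For an open dense set of drift matrices, with both stable and explosive eigenvalues allowed, it gives the exact tail of every semialgebraic norm and every linear functional of the error, at every positive threshold. The flat valley of the scalar explosive case becomes a system of terraces, indexed by the eigenvalues that fail to explode.
\end{abstract}

\noindent{\bf A.M.S. Classification:} 60F10, 60G15, 62E20, 62M05.\\
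{\bf Key words:} Sharp large deviations, multivariate Ornstein--Uhlenbeck process, likelihood estimation, saddlepoint expansion.

\section{Introduction.}

Let $(W_t)$ be a standard Brownian motion in $\R^d$, and suppose that the solution of
\begin{equation}
dX_t=AX_t\,dt+dW_t,\qquad X_0=0,
\end{equation}
is recorded up to time $T$. The matrix $A$ is unknown, and $\p_A$ denotes the law of the path. Maximizing the likelihood gives
\[
\hA=M_TS_T^{-1},\qquad M_T=\int_0^T dX_t\,X_t^\top,\qquad S_T=\int_0^T X_tX_t^\top dt .
\]
An eigenvalue of $A$ is called stable, unstable or explosive according as its real part is negative, zero or positive. Basak and Lee \cite{BL} proved that $\hA$ is consistent under a nondegeneracy condition on the explosive part. Repeated explosive roots can destroy consistency, as shown in discrete time in \cite{N,PM}.

When $d=1$ and $A=\theta$, the tails of the estimator are well understood. For $\theta<0$, the large deviation principle is due to Florens-Landais and Pham \cite{FP}, and its sharp form to Bercu and Rouault \cite{BR}. Bercu, Coutin and Savy \cite{BCS} obtained sharp expansions for $\theta\ge0$, and discovered the following rate function.

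\begin{lem}[\cite{BCS}]
For $d=1$ and $\theta>0$, the estimator obeys a large deviation principle with speed $T$. The rate at $c$ is $-(c-\theta)^2/(4c)$ for $c\le-\theta$, is constant and equal to $\theta$ for $|c|<\theta$, vanishes at $c=\theta$, and is $2c-\theta$ for $c>\theta$.
\end{lem}

Later work added a shift \cite{BRi1}, simplified the logarithmic estimates \cite{BRi2}, or treated other scalar diffusions \cite{dR}. For $d\ge2$, the closest results we know are moderate deviations for stable systems \cite{JSK}, nonasymptotic upper bounds \cite{SR}, and logarithmic estimates for additive functionals of ergodic linear diffusions \cite{dB}. We know of no sharp large deviation result for $\hA$, even for stable $A$. There are two obstacles. A scalar tail event is a sign condition on a single quadratic form, which is no longer true even for one entry of $\hA$. Moreover, the eigenvalues of $S_T$ live on several exponential scales, and a rare event can change these scales.

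Our aim is a sharp theory in every dimension. Assume that $A$ has no unstable eigenvalue and that its explosive eigenvalues are semisimple. Let $\psi$ be a semialgebraic norm or a nonzero linear form. We prove that for every $r>0$,
\begin{equation}\label{HEAD}
\p_A\bigl(\psi(\hA-A)\ge r\bigr)\sim\kappa\,T^{\alpha}(\log T)^{\beta}e^{-TI(r)},
\end{equation}
and that the right-hand side is equivalent to an explicit finite-dimensional Laplace integral. For completely arbitrary $A$, we prove expansions to all orders for events that avoid a null set $\mathcal C_A$. In dimension one this set has at most the point $\theta$, so all the tails of \cite{BR,BCS} are covered. One case is not settled here: events that meet $\mathcal C_A$ when $A$ has an unstable eigenvalue or a nontrivial explosive Jordan block.

The idea of studying the endpoint jointly with the energy comes from Bercu and Richou \cite{BRi2}. Our density formula belongs to the family of saddlepoint formulas of Durbin \cite{D} and Barndorff-Nielsen \cite{BN}. As in Skovgaard \cite{Sk}, it is read off from the density of a score at zero. What is new is its uniformity over all scales of $S_T$, and the compactification that turns these scales into faces of a single manifold.

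\section{A keystone expansion.}

Let $\M$ be the space of real $d\times d$ matrices, with $\langle B,C\rangle=\tr(B^\top C)$ and norm $|\cdot|$. Let $\cU$ be the set of matrices having only explosive eigenvalues. For $K\in\cU$ and $v\in\R^d$, put
\[
\Sigma(K,v)=\int_0^\infty e^{-Kt}(I_d+vv^\top)e^{-K^\top t}dt,\qquad \Gamma(K)=\Sigma(K,0),
\]
and $\chi(K,v)=K-\Sigma(K,v)^{-1}$. The matrix $\Sigma=\Sigma(K,v)$ is rational in $(K,v)$, being the unique solution of
\begin{equation}\label{LYAP}
K\Sigma+\Sigma K^\top=I_d+vv^\top .
\end{equation}
Conversely, if \eqref{LYAP} has a positive definite solution, then $K\in\cU$.

We work with the pair
\[
\hK=\hA+TS_T^{-1},\qquad V_T=X_T/\sqrt T .
\]
Here $-\hK$ is the drift estimate computed from the time-reversed path. It\^o's formula gives $M_T+M_T^\top=X_TX_T^\top-TI_d$. Hence, whatever $A$ is,
\[
\hK\in\cU,\qquad S_T=T\,\Sigma(\hK,V_T),\qquad \hA=\chi(\hK,V_T).
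\]
Girsanov's formula becomes
\begin{equation}\label{GIRS}
\frac{d\p_A}{d\p_{A'}}=\exp\Bigl(-T(\Phi_A-\Phi_{A'})(\hK,V_T)\Bigr),
\end{equation}
where
\[
\Phi_A(K,v)=\tr A+\tfrac12\bigl|(K-A)\Sigma(K,v)^{1/2}\bigr|^2 .
\]
Finally, set $\nu=d^2+d$, $y=\sqrt T e^{-KT}v$ and $a(K,v)=\det\Sigma(K,v)^{d/2}\det\Gamma(K)^{-1/2}$.

\begin{theo}\label{KEY}
a) For $T\ge T_0(d)$ and every $A\in\M$, the pair $(\hK,V_T)$ has the density
\[
\Bigl(\frac{T}{2\pi}\Bigr)^{\nu/2}a(K,v)\exp\Bigl(-T\Phi_A(K,v)-\frac12y^\top\Gamma(K)^{-1}y\Bigr)\rho_T(K,v),
\]
where $\rho_T$ does not depend on $A$.

b) For every compact $\cK\subset\cU$ and $T$ large, $\rho_T\le C(1+|y|)^{d^2}$ on $\cK\times\R^d$.

c) For all $p\geq 0$ and $R>0$, uniformly over $K\in\cK$ and all $v$ with $|y|\le R$,
\[
\rho_T=1+\sum_{k=1}^p\frac{b_k}{T^k}+\cO\Bigl(\frac1{T^{p+1}}\Bigr),\qquad b_k=\frac{(-1)^k}{2^kk!}\,\frac{\mathcal L^k\Xi(K)}{\Xi(K)},
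\]
and the $b_k$ are bounded there. Here, if $K'$ has eigenvalues $\mu_1,\dots,\mu_d$,
\[
\Xi(K')=\prod_{i\le j}(\mu_i+\mu_j)\,\det\Gamma(K')^{-1/2}\exp\Bigl(-\frac12y^\top\Gamma(K')^{-1}y\Bigr),
\]
and $\mathcal L=\sum_{i,j,l}(\Sigma(K,v)^{-1})_{jl}\,\partial^2/\partial K'_{ij}\partial K'_{il}$. Both $y$ and the coefficients of $\mathcal L$ are held fixed when differentiating.
\end{theo}

\noindent{\bf Proof.} See Appendix A.\demend

The condition $|y|\le R$ allows $v$ to be exponentially large, at a different rate in each direction.

\section{Sharp large deviations results.}

\subsection{Arbitrary drift matrices.}

Define the \emph{contact set} of $A$ by
\[
\mathcal C_A=\bigl\{C\in\M:\ Cw=Aw=\lambda w\text{ for some }w\in\mathbb C^d\setminus\{0\}\text{ and }\re\lambda\ge0\bigr\}.
\]
It is Lebesgue null, and it is empty when all eigenvalues of $A$ are stable.

\begin{theo}\label{ALL}
Let $A\in\M$ be arbitrary. Let $\cD\subset\M$ be the closure of a nonempty open set, with $\cD\cap\mathcal C_A=\emptyset$. Then $\Phi_A$ attains a minimum $I(\cD)$ on $\chi^{-1}(\cD)$.

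a) If $\cD$ is semialgebraic, there are $\kappa>0$, $\alpha\in\mathbb Q$ and an integer $\beta\ge0$ such that
\[
\p_A(\hA\in\cD)\sim\kappa\,T^\alpha(\log T)^\beta e^{-TI(\cD)} .
\]
Moreover, $e^{TI(\cD)}\p_A(\hA\in\cD)$ has a complete asymptotic expansion in the functions $T^{\alpha-k/q}(\log T)^l$, with $k\ge0$ and $0\le l<\nu$, for some integer $q$.

b) Suppose that the minimum is attained at finitely many points $z$, each on a smooth part of the boundary of $\chi^{-1}(\cD)$. Suppose that $\nabla\Phi_A(z)\ne0$, and that the restriction of $\Phi_A$ to this boundary has a positive definite Hessian $\mathcal H(z)$, taken in an orthonormal tangent basis. Then, for every $p$,
\[
\p_A(\hA\in\cD)=\frac{e^{-TI(\cD)}}{\sqrt{2\pi T}}\sum_z\frac{a(z)}{|\nabla\Phi_A(z)|\sqrt{\det\mathcal H(z)}}
\Bigl[1+\sum_{k=1}^p\frac{c_k(z)}{T^k}+\cO\Bigl(\frac1{T^{p+1}}\Bigr)\Bigr].
\]
\end{theo}

From now on in this section, $A$ has no unstable eigenvalue. Let $E_+$ be its explosive invariant subspace, and put
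\[
n=\dim E_+,\qquad h=\tr(A|_{E_+}),\qquad E_0=E_+^\perp .
\]
The compression $A_0$ of $A$ to $E_0$ is stable. Let $\Pi$ be zero on $E_+$ and equal to $\Pi_0=(\int_0^\infty e^{A_0t}e^{A_0^\top t}dt)^{-1}$ on $E_0$. Then $\Pi A+A^\top\Pi+\Pi^2=0$. The matrix $K_A=A+\Pi$ belongs to $\cU$, since $A_0+\Pi_0$ is similar to $-A_0^\top$. Expanding the square and using \eqref{LYAP}, we get
\begin{equation}\label{SQUARE}
\Phi_A(K,v)=h+\tfrac12v^\top\Pi v+\tfrac12\bigl|(K-K_A)\Sigma(K,v)^{1/2}\bigr|^2 .
\end{equation}
So $\Phi_A$ is constant and minimal on $\{K_A\}\times E_+$. This is the flat valley in dimension $d$. It governs the probability of missing an explosion.

\begin{cor}\label{MISS}
If $n\ge1$, then whatever the Jordan form of $A$,
\[
\p_A(\hA\text{ has no explosive eigenvalue})\sim\frac{\mathrm{vol}_n(\mathcal B)}{\sqrt{\det\Gamma(K_A)\det\Pi_0}}\Bigl(\frac T{2\pi}\Bigr)^{n/2}e^{-hT},
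\]
where $\mathcal B=\{v\in E_+:\chi(K_A,v)\text{ is stable}\}$ is a bounded neighborhood of $0$ in $E_+$.
\end{cor}

\subsection{Events that meet the contact set.}\label{SS-TER}

If $d\ge2$ and $A$ has an explosive eigenvalue, an event such as $\{|\hA-A|\ge r\}$ usually meets $\mathcal C_A$. The relevant minima of $\Phi_A$ may then lie at infinity, so we add a boundary.

Assume that $A|_{E_+}$ is diagonalizable over $\mathbb C$. Write $E_+=E_1\oplus\dots\oplus E_m$, where $E_j$ corresponds to a real eigenvalue $\lambda_j$ or to a conjugate pair. Put $n_j=\dim E_j$ and $h_j=n_j\re\lambda_j$. Give $E_j$ a Euclidean norm $|\cdot|_j$ for which the maps $e^{t(A-\re\lambda_j)}$ are isometries. For $v=v_0+v_1+\dots+v_m$ with $v_j\in E_j$, set
\[
s_j=\frac{|v_j|_j}{1+|v_j|_j},\qquad e_j=\frac{v_j}{|v_j|_j}\qquad(1\le j\le m).
\]
We let $\omega=(v_0,s,e)$ range over all $v_0\in E_0$, $s\in[0,1]^m$ and unit vectors $e_j\in E_j$.

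Let $\pi_j$ be the projection onto $E_j$ along the other $E_i$, $0\le i\le m$, followed by the orthogonal projection of $E_j$ onto $\mathrm{span}(e_j,Ae_j)$. With $\pi=\sum_j\pi_j$, define
\[
F=I_d-\sum_js_j\pi_j,\qquad G=FK_A(I_d-\pi)+A\pi,\qquad u=v_0+\sum_js_je_j .
\]
For $z=(\omega,\Delta)$ with $\Delta\in\M$, put
\[
K=K_A+\Delta F,\qquad \tK=G+F\Delta .
\]
When all $s_j<1$, we have $G=FK_AF^{-1}$, $\tK=FKF^{-1}$ and $u=Fv$. By continuity, $K$ and $\tK$ always have the same spectrum, and so do $K_A$ and $G$. On $\cZ=\{z:K\in\cU\}$, define $\tS$ by
\begin{equation}\label{LYAP2}
\tK\tS+\tS\tK^\top=FF^\top+uu^\top .
\end{equation}
It is positive definite by Lemma \ref{COMP}. The functions
\begin{gather*}
\Phi(z)=h+\tfrac12v_0^\top\Pi v_0+\tfrac12\tr(\Delta\tS\Delta^\top),\qquad \chi(z)=K-F^\top\tS^{-1}F,\\
\widetilde a(z)=\det\tS^{d/2}\det\Gamma(K)^{-1/2}
\end{gather*}
are therefore analytic on $\cZ$. When all $s_j<1$, we have $\tS=F\Sigma(K,v)F^\top$, so that $\Phi(z)=\Phi_A(K,v)$ and $\chi(z)=\chi(K,v)$.

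For $J\subset\{1,\dots,m\}$, the \emph{terrace} $\cZ_J$ is the face $\{s_j=1\text{ for all }j\in J\}$ of $\cZ$. Write $n_J$, $h_J$, $v_J$, $\pi_J$ for sums over $J$. Given a continuous semialgebraic $\phi:\M\to\R$ and $r\in\R$, put
\[
m_J=\min\{\Phi(z):z\in\cZ_J,\ \phi(\chi(z))\ge r\},\qquad I(r)=\min_J\,(m_J-h_J),
\]
with $\min\emptyset=\infty$. Call $J$ \emph{optimal} if $m_J-h_J=I(r)$. For such a $J$ and a fixed $0<\eta_0<\min(1,h_1,\dots,h_m)$, let
\[
Z_J=\{z\in\cZ_J:\phi(\chi(z))\ge r,\ \Phi(z)\le m_J+\eta_0\}.
\]
This set is compact by Lemma \ref{COMP}. On it, $s_i<1$ for $i\notin J$, because $m_{J\cup\{i\}}\ge m_J+h_i$. Let $z_J(v,\Delta)$ be the point with the coordinates of $(v,\Delta)$, except that $s_j=1$ for $j\in J$. Define
\begin{equation}\label{PJ}
P_J(T)=\frac{T^{(\nu-n_J)/2}e^{Th_J}}{(2\pi)^{\nu/2}}\iint_{z\in Z_J}\widetilde a(z)\exp\Bigl(-T\Phi(z)-\frac12v_J^\top\Gamma(K)^{-1}v_J\Bigr)dv\,d\Delta,
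\end{equation}
where $z=z_J(v,\Delta)$ and $K=K(z)$.

\begin{theo}\label{MAIN}
Assume that $A$ has no unstable eigenvalue and that its explosive eigenvalues are semisimple. Let $\phi$ be continuous and semialgebraic, and let $r<\sup\phi$ satisfy:
\begin{itemize}
\item[(H)] for every $A$-invariant subspace $V\subset E_+$, the restriction of $\phi$ to $\mathcal A_V=\{C:C=A\text{ on }V\}$ has no local maximum with value $r$.
\end{itemize}
Then $I(r)<\infty$, and there are $\kappa>0$, $\alpha\in\mathbb Q$ and an integer $\beta\ge0$ such that
\[
\p_A\bigl(\phi(\hA)\ge r\bigr)\sim\sum_{J\text{ optimal}}P_J(T)\sim\kappa\,T^\alpha(\log T)^\beta e^{-TI(r)} .
\]
\end{theo}

\begin{rem}
If $\phi(C)=\psi(C-A)$ with $\psi$ positively homogeneous, then (H) holds for every $r>0$, because $\mathcal A_V-A$ is a linear space. This proves \eqref{HEAD}. If the explosive eigenvalues are simple, there are finitely many $V$, and (H) holds for any $\phi$ and all but finitely many $r$. This applies for instance to the largest real part of an eigenvalue of $\hA$.
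\end{rem}

On the terrace $\cZ_J$, the eigenvalues indexed by $J$ explode and the others do not. Its height is $h-h_J$. For a purely explosive drift, the lowest terrace of positive height gives a closed formula.

\begin{cor}\label{NORM}
Let $A\in\cU$ have simple eigenvalues. Suppose that one of them, $\lambda$, is real, is smaller than every other real eigenvalue, and is smaller than $2\re\mu$ for every nonreal eigenvalue $\mu$. Then, for the operator norm and $0<r<2\lambda$,
\[
\p_A\bigl(\|\hA-A\|\ge r\bigr)\sim2\sqrt{\frac{\lambda T}{\pi}\Bigl(\frac{2\lambda}r-1\Bigr)}\ \prod_{\mu\ne\lambda}\Bigl|\frac{\mu+\lambda}{\mu-\lambda}\Bigr|\ e^{-\lambda T},
\]
where the product runs over the other eigenvalues of $A$.
\end{cor}

\begin{rem}
Let $d=1$. For $c>\max(\theta,\theta/3)$, Theorem \ref{ALL} b) gives
\[
\p_\theta(\hA\ge c)\sim\sqrt{\frac{2(2c-\theta)^3}{(c-\theta)^3(3c-\theta)}}\ \frac{e^{-T(2c-\theta)}}{\sqrt{2\pi T}},
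\]
as in \cite{BR,BCS}. Corollary \ref{NORM} gives the constant of Theorem 3.3 c) in the arXiv version of \cite{BCS}, but with $T^{1/2}$ in place of the printed $T^{-1/2}$. The printed power cannot hold for $0<c<\theta$, by monotonicity in $c$ and part e) of that theorem.
\end{rem}

\section{Proofs of the main results.}

In estimates, $c$ and $C$ denote positive constants that may change from line to line.

\subsection{Proof of Theorem \ref{ALL}.}

We first show that $\mathcal W_R=\{(K,v):\chi(K,v)\in\cD,\ \Phi_A(K,v)\le R\}$ is compact. On this set, $(K-A)\Sigma^{1/2}$ is bounded. If $w$ is a unit eigenvector of $\Sigma$ with eigenvalue $\sigma$, then \eqref{LYAP} gives
\[
1\le2\sigma\,w^\top Kw\le2\sigma|A|+C\sqrt\sigma .
\]
Thus $\Sigma\ge cI_d$. It follows that $K$, $\chi$ and $(\chi-A)\Sigma^{1/2}$ are bounded. Also,
\[
\chi\Sigma+\Sigma\chi^\top=vv^\top-I_d,
\]
so that $|v|^2\le C(1+|\Sigma|)$.

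Suppose that $|\Sigma|\to\infty$ along a sequence. Along a subsequence, $\chi\to\chi_\infty\in\cD$, $\Sigma/|\Sigma|\to\Sigma_\infty\ne0$ and $v/|\Sigma|^{1/2}\to v_\infty$, with
\[
(\chi_\infty-A)\Sigma_\infty=0,\qquad \chi_\infty\Sigma_\infty+\Sigma_\infty\chi_\infty^\top=v_\infty v_\infty^\top .
\]
If $\Sigma_\infty w=0$, the second equation gives $v_\infty^\top w=0$ and then $\Sigma_\infty\chi_\infty^\top w=0$. So the range of $\Sigma_\infty$ is invariant under $\chi_\infty$. On this range $\chi_\infty=A$ by the first equation, and the eigenvalues have nonnegative real parts by the second. Hence $\chi_\infty\in\mathcal C_A$, a contradiction.

Therefore $K$, $v$, $\Sigma$ and $\Sigma^{-1}$ are bounded. Any limit point satisfies \eqref{LYAP}, so it has $K\in\cU$. This proves compactness.

On $\mathcal W_R$ we have $y=\cO(e^{-cT})$. By Theorem \ref{KEY} and Lemma \ref{TIGHT}, for every $L$ and all large $R$,
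\begin{multline}\label{INT}
\p_A(\hA\in\cD)=\Bigl(\frac T{2\pi}\Bigr)^{\nu/2}\int_{\mathcal W_R}a\,e^{-T\Phi_A}\Bigl[1+\sum_{k=1}^p\frac{b_k}{T^k}+\cO\Bigl(\frac1{T^{p+1}}\Bigr)\Bigr]dK\,dv\\+\cO(e^{-LT}).
\end{multline}
The $b_k$ are evaluated at $y=0$, and are analytic in $(K,v)$. By Lemma \ref{OPEN} a), the set $\chi^{-1}(\cD)$ is nonempty and is the closure of its interior. So $I(\cD)$ is finite and is also the essential infimum of $\Phi_A$ on this set. Take $L,R>I(\cD)$. Part a) follows from Lemma \ref{LAPL} a). Part b) is the classical Laplace expansion at a nondegenerate boundary minimum.\demend

\subsection{Proof of Corollary \ref{MISS}.}

The set $\cD$ of matrices without explosive eigenvalues satisfies the assumptions of Theorem \ref{ALL}. The set $\mathcal B$ is bounded, since $\{K_A\}\times\mathcal B\subset\mathcal W_h$. It is open and contains $0$, since $\chi(K_A,0)=-\Gamma(K_A)K_A^\top\Gamma(K_A)^{-1}$.

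For almost every $v\in E_+$, the matrix $\chi=\chi(K_A,v)$ has no eigenvalue on the imaginary axis. Indeed, the rational function $v\mapsto\det(\chi\otimes I_d+I_d\otimes\chi)$ is nonzero at $0$.

In \eqref{INT}, substitute $K=K_A+B/\sqrt T$ and $v=v_++w/\sqrt T$, with $v_+\in E_+$ and $w\in E_0$. By \eqref{SQUARE}, dominated convergence applies. The Gaussian integral in $B$ equals $(2\pi)^{d^2/2}\det\Sigma^{-d/2}$, and the one in $w$ equals $(2\pi)^{(d-n)/2}\det\Pi_0^{-1/2}$. This gives the result.\demend

\subsection{Proof of Theorem \ref{MAIN}.}

Write $I=I(r)$, which is finite because $\chi$ has dense range. By Lemma \ref{TIGHT}, choose $R>I+h+2$ such that $\p_A(\Phi_A(\hK,V_T)>R)\le e^{-(I+1)T}$ for large $T$. It is enough to integrate the density over $\cZ^R=\{\Phi\le R\}$, which is compact by Lemma \ref{COMP}.

\medskip\noindent{\bf Step 1.} {\it The density in the variables $(v,\Delta)$.}
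At fixed $v$, we have $dK=|\det F|^d\,d\Delta$ and $\det\Sigma=\det\tS/(\det F)^2$. The density is therefore
\[
\Bigl(\frac T{2\pi}\Bigr)^{\nu/2}\widetilde a(z)\,e^{-T\Phi(z)}\,\ell_T,\qquad \ell_T=\rho_T\exp\Bigl(-\frac12y^\top\Gamma(K)^{-1}y\Bigr).
\]
Since $Fe^{-Kt}v=e^{-\tK t}u$, Duhamel's formula reads
\[
e^{-KT}v=e^{-K_AT}v-\int_0^Te^{-K_A(T-t)}\Delta\,e^{-\tK t}u\,dt .
\]
On $\cZ^R$, the matrices $K$ and $\tK$ stay in a compact subset of $\cU$, and $\Delta$, $u$, $v_0$ are bounded. Hence
\[
y=\sum_{j=1}^my_j+\cO(e^{-cT}),\qquad y_j=\sqrt T\,e^{-AT}v_j .
\]
Theorem \ref{KEY} now gives, uniformly on $\cZ^R$,
\begin{equation}\label{DOM}
\ell_T\le C\exp\Bigl(-c\sum_j|y_j|^2\Bigr),
\end{equation}
and $\rho_T\to1$ uniformly as long as the $y_j$ are bounded. The map $v_j\mapsto y_j$ has determinant $T^{n_j/2}e^{-Th_j}$.

\medskip\noindent{\bf Step 2.} {\it Negligible regions.}
Fix $\eta>0$ such that $3\eta$ is smaller than every $\re\lambda_j$ and every nonzero gap $m_J-h_J-I$. Put $\delta=\eta/d$. Let $\Omega_J$ be the region where $|v_j|_j>e^{\delta T}$ exactly for $j\in J$. By \eqref{DOM}, the integral of $\ell_T$ over $\Omega_J\cap\cZ^R$ is $\cO(e^{T(h_J+\eta)})$.

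By compactness, there is $\tau>0$ with the following property, for every $J$. If $z\in\cZ^R$, $\phi(\chi(z))\ge r$ and $s_j\ge1-\tau$ for all $j\in J$, then $\Phi(z)\ge m_J-\eta$. When $m_J=\infty$, there is no such $z$.

So a nonoptimal $J$ contributes $\cO(T^{\nu/2}e^{-T(I+\eta)})$. The same bound holds, for any $J$, for the part of $\Omega_J$ where $s_i\ge1-\tau$ for some $i\notin J$. Indeed, on that part,
\[
\Phi\ge m_{J\cup\{i\}}-\eta\ge I+h_J+h_i-\eta .
\]
We decrease $\tau$ so that $s_i<1-\tau$ on $Z_J$ for all optimal $J$ and $i\notin J$. It remains to study $\Omega_J'=\Omega_J\cap\{s_i<1-\tau\text{ for }i\notin J\}$ for optimal $J$.

\medskip\noindent{\bf Step 3.} {\it Passage to the terrace.}
On $\Omega'_J$, the point $z^J=z_J(v,\Delta)$ is within $\cO(e^{-\delta T})$ of $z$. Replacing $z$ by $z^J$ in $\widetilde a\,e^{-T\Phi}$ therefore costs a factor $1+o(1)$.

We also replace the condition ``$z\in\cZ^R$ and $\phi(\chi(z))\ge r$'' by ``$z^J\in Z_J$''. Since $\phi$ is H\"older on compact sets, the two conditions can differ only if $z^J\in\cZ^{R+1}$ and
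\[
\Phi(z^J)>m_J+\eta_0\qquad\text{or}\qquad|\phi(\chi(z^J))-r|\le e^{-cT}.
\]
At fixed $z^J$, integrating \eqref{DOM} over the radii $|v_j|_j$, $j\in J$, gives $\cO(e^{Th_J})$. The first case thus contributes $\cO(T^{\nu/2}e^{-T(I+\eta_0)})$.

Consider the second case. By (H) and Lemma \ref{OPEN}, the set $\{\phi\circ\chi=r\}$ has empty interior in $\cZ_J\cap\{s_i<1\text{ for }i\notin J\}$. Being semialgebraic, it is null. By Lemma \ref{LAPL} b), the points $z^J$ concerned fill a volume $\cO(e^{-c'T})$ for some $c'>0$. By compactness, they satisfy $\Phi\ge m_J-o(1)$. Their contribution is at most $e^{-T(I+c'-o(1))}$.

Now take $\bar v=v-v_J+\sum_{j\in J}y_j$ as the new variable. For $j\in J$, the radius $|y_j|_j$ ranges over a half-line whose endpoint tends to $0$. For $i\notin J$, we have $y_i\to0$. By \eqref{DOM} and Step 1, the integral of $\ell_T$ over these radii is $1+o(1)$ times the integral of $\exp(-\frac12\bar v_J^\top\Gamma(K)^{-1}\bar v_J)$ over all positive radii. This holds uniformly in $z^J\in Z_J$, with $K=K(z^J)$.

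\medskip\noindent{\bf Step 4.} {\it Removal of the rotation.}
For a nonreal $\lambda_j$, the directions of $v_j$ and $y_j$ differ by a rotation depending on $T$. Put
\[
O=I_d-\pi_J+\sum_{j\in J}e^{T(A-\re\lambda_j)}\pi_j,\qquad \Delta=\bar\Delta\,O^{-1}.
\]
The points $z^J$ and $\bar z=z_J(\bar v,\bar\Delta)$ have the same $\pi_j$, $F$ and $G$. Moreover, $OF=FO=F$, $OG=GO$, $\det O=1$ and $u(z^J)=O\,u(\bar z)$. It follows that
\[
\tK(z^J)=O\tK(\bar z)O^{-1},\qquad \tS(z^J)=O\tS(\bar z)O^\top .
\]
So $K$, $\chi$, $\Phi$ and $\widetilde a$ take the same values at $z^J$ and $\bar z$, and $d\Delta=d\bar\Delta$. The contribution of $\Omega_J'$ is therefore $(1+o(1))P_J(T)$, up to the errors already bounded.

\medskip\noindent{\bf Step 5.} {\it Conclusion.}
Integrate out the radii $|v_j|_j$, $j\in J$, in \eqref{PJ}. What remains is $T^{(\nu-n_J)/2}e^{Th_J}\int_{Z_J}b\,e^{-T\Phi}$, where $b$ is analytic and almost everywhere positive.

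By (H) and Lemma \ref{OPEN}, there are points of $\cZ_J$ with $\phi\circ\chi>r$ at which $\Phi$ is arbitrarily close to $m_J$. So $m_J$ is the essential infimum of $\Phi$ on $Z_J$. Lemma \ref{LAPL} a) gives
\[
P_J(T)\sim\kappa_JT^{\alpha_J}(\log T)^{\beta_J}e^{-TI},\qquad\kappa_J>0 .
\]
All the discarded terms are exponentially smaller, and summing over optimal $J$ ends the proof.\demend

\subsection{Proof of Corollary \ref{NORM}.}

Here $K_A=G=A$ and $\pi=I_d$. Let $\lambda_1=\lambda$ and $J=\{2,\dots,m\}$. On the terrace of the full index set, $F=0$ and $\chi=A$, so this terrace does not meet the event. Every other $J'\ne J$ has $m_{J'}-h_{J'}\ge h-h_{J'}>\lambda$.

Let $w$ be a unit left eigenvector for $\lambda$. On $\cZ_J$, we have $F=\gamma e_1w^\top$ with $\gamma=(1-s_1)/(w^\top e_1)$. At $\Delta=0$,
\[
A-\chi=p\,ww^\top,\qquad p=\gamma^2e_1^\top\tS^{-1}e_1 .
\]
Solving \eqref{LYAP2}, we find
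\[
\frac{\gamma^2}p=\min_{x^\top e_1=1}x^\top\tS x=\frac{\gamma^2}{2\lambda}+s_1^2\,\mathrm{dist}^2\bigl(e^{-\lambda t},\ \mathrm{span}\{e^{-\mu t}:\mu\ne\lambda\}\bigr),
\]
the distance being taken in $L^2(0,\infty)$. By Cauchy's determinant formula, its square is $b^2/(2\lambda)$, where $b=\prod_{\mu\ne\lambda}|(\mu-\lambda)/(\mu+\lambda)|$. Since $s_1/\gamma=w^\top v$, we obtain
\[
p=\frac{2\lambda}{1+b^2(w^\top v)^2}.
\]
Thus $m_J=h$, the set $J$ is the only optimal one, and $I(r)=\lambda$.

In \eqref{PJ}, put $\Delta=B/\sqrt T$ and use dominated convergence. The integral in $B$ cancels $\det\tS^{d/2}(2\pi)^{-d^2/2}$. Write $dv=d(w^\top v)\,dv_J$, with $v_J\in w^\perp$. The integral in $v_J$ of the $\mathcal N(0,\Gamma(A))$ density is the density at $0$ of $\mathcal N(0,w^\top\Gamma(A)w)$. As $w^\top\Gamma(A)w=1/(2\lambda)$, it equals $\sqrt{\lambda/\pi}$. Finally, $p\ge r$ confines $w^\top v$ to an interval of length $2b^{-1}\sqrt{2\lambda/r-1}$. The remaining factor is $\sqrt Te^{-\lambda T}$.\demend

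\appendix
\section{Appendix A: Proof of the keystone Theorem \ref{KEY}.}

Fix $K\in\cK$ and $v\in\R^d$. All constants are uniform in both. Let $\p_K^v$ be the Gaussian bridge obtained by conditioning $\p_K$ on $V_T=v$. In this appendix only, put
\[
F=\Sigma(K,v)^{-1/2},\qquad G=FKF^{-1},\qquad u=Fv .
\]
Equation \eqref{LYAP} becomes $G+G^\top=F^2+uu^\top$. Taking traces gives $|F|^2+|u|^2=2\tr K$. In addition, $|G|^2=\frac12|G+G^\top|^2-\tr(K^2)$. So $F$, $u$ and $G$ are bounded \emph{however large $v$ is}. Since $G$ has the spectrum of $K$, it stays in a compact subset of $\cU$.

\medskip\noindent{\bf Step 1.} {\it Reduction to the density of a score.}
Let $\Gamma_T(K)=\int_0^Te^{-Kt}e^{-K^\top t}dt$. Under $\p_K$, the density of $V_T$ at $v$ is $(T/2\pi)^{d/2}e^{-T\tr K}f_T(K)$, where
\[
f_T(K')=\det\Gamma_T(K')^{-1/2}\exp\Bigl(-\frac T2(e^{-K'T}v)^\top\Gamma_T(K')^{-1}e^{-K'T}v\Bigr).
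\]
With $y=\sqrt Te^{-KT}v$ held fixed, set also
\[
f(K')=\det\Gamma(K')^{-1/2}\exp\Bigl(-\frac12y^\top\Gamma(K')^{-1}y\Bigr).
\]
Introduce $N=M_T+TI_d-KS_T=(\hK-K)S_T$ and $U=NF$. On $\{V_T=v\}$, It\^o's formula shows that $Y=TI_d-FS_TF$ solves
\begin{equation}\label{YEQ}
GY+YG^\top=FU+U^\top F .
\end{equation}
So $S_T$ is an affine function of $U$. The map $U\mapsto\hK$ is then a diffeomorphism from $\{U:S_T>0\}$ onto $\cU$, with inverse $K'\mapsto T(K'-K)\Sigma(K',v)F$. The Jacobian of this inverse at $K$ is $T^{d^2}\det\Sigma(K,v)^{d/2}$.

Step 3 shows that, for $T$ large, $U$ has a continuous density $\varpi$ under $\p_K^v$. Taking $K=I_d$ and using \eqref{GIRS}, we see that $\hK$ has a continuous conditional density on $\cU$ under every $\p_A$. The same formula shows that $\rho_T$ does not depend on $A$, which proves a). Comparing $\p_A$ with $\p_K$ at the point $(K,v)$ gives
\begin{equation}\label{RHO}
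\rho_T(K,v)=(2\pi T)^{d^2/2}\,\varpi(0)\,\frac{f_T(K)}{f(K)} .
\end{equation}
The last ratio is bounded, because $\Gamma_T\le\Gamma$. It is $1+\cO(e^{-cT})$ when $y$ is bounded.

\medskip\noindent{\bf Step 2.} {\it The exact Laplace transform.}
The conditional expectation of $d\p_{K+B}/d\p_K$ is the ratio of the two densities of $V_T$. For small $B$, this reads
\[
\E_K^v\Bigl[\exp\Bigl(\langle B,N\rangle-\frac12\tr(BS_TB^\top)\Bigr)\Bigr]=\frac{f_T(K+B)}{f_T(K)} .
\]
Take $B=\Delta F$. On symmetric matrices, let $\Lambda_GQ=G^\top Q+QG$, and put
\[
\Theta(\Delta)=\Delta+F\Lambda_G^{-1}(\Delta^\top\Delta).
\]
By \eqref{YEQ}, the exponent above equals $\langle\Theta(\Delta),U\rangle-\frac T2\langle\Delta,\Delta\rangle$. Hence
\begin{equation}\label{MGF}
\E_K^v\bigl[e^{\langle\Theta(\Delta),U\rangle}\bigr]=e^{T\langle\Delta,\Delta\rangle/2}\,\frac{f_T(K+\Delta F)}{f_T(K)} .
\end{equation}
The map $\Theta$ is the identity plus a quadratic map with bounded coefficients. It is therefore biholomorphic on a fixed neighborhood of $0$. So the Laplace transform of $U$ is finite on a fixed real ball, and \eqref{MGF} extends to a fixed complex ball, with $\langle\cdot,\cdot\rangle$ bilinear.

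On that ball, Duhamel's formula gives
\[
\sqrt Te^{-(K+\Delta F)T}v-y=-\sqrt T\int_0^Te^{-K(T-t)}\Delta\,e^{-(G+F\Delta)t}u\,dt=\cO(e^{-cT}).
\]
Consequently, for $|y|\le R$,
\begin{equation}\label{FTF}
f_T(K+\Delta F)=f(K+\Delta F)\bigl(1+\cO(e^{-cT})\bigr),
\end{equation}
and $\log f(K+\Delta F)$ is bounded and holomorphic in $\Delta$. Differentiating the logarithm of \eqref{MGF} twice, we get, for $|y|\le R$ and $T$ large,
\begin{equation}\label{VAR}
\mathrm{Var}\,\langle H,U\rangle\ge T|H|^2/2\qquad(H\in\M).
\end{equation}

\medskip\noindent{\bf Step 3.} {\it Decay of the characteristic function.}
The bridge is the sum of a centered Gaussian process not depending on $v$ and of a mean that is linear in $v$. For real $B$, we can therefore write
\[
\langle B,N\rangle=\text{constant}+\sum_k\bigl(l_k\xi_k+q_k(\xi_k^2-1)\bigr),
\]
where the $\xi_k$ are independent standard normal variables, the $q_k$ do not depend on $v$, and the $l_k$ are linear in $v$. Thus
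\begin{equation}\label{PROD}
-\log\bigl|\E_K^v[e^{i\langle B,N\rangle}]\bigr|=\sum_k\Bigl(\frac14\log(1+4q_k^2)+\frac{l_k^2}{2(1+4q_k^2)}\Bigr).
\end{equation}

Apply Step 2 with $v=0$, where $F^{-1}$ is bounded. Finiteness of the Laplace transform gives $2|q_k|\le\varrho$ with $\varrho=C|B|$. The bound \eqref{VAR} gives $\sum_kq_k^2\ge cT\varrho^2$. By concavity of the logarithm,
\[
\sum_k\log(1+4q_k^2)\ge cT\log(1+\varrho^2).
\]
We also have $\log(1+4q_k^2)\ge4q_k^2/(1+\varrho^2)$.

Now let $|y|\le R$ and $B=HF$. By \eqref{VAR}, $\sum_k(l_k^2+2q_k^2)\ge T|H|^2/2$. So \eqref{PROD} is at least
\[
cT\Bigl(\log(1+\varrho^2)+\frac{|H|^2}{1+\varrho^2}\Bigr)\ge cT\log(1+|H|^2).
\]
In other words,
\begin{equation}\label{CF}
\bigl|\E_K^v[e^{i\langle H,U\rangle}]\bigr|\le(1+|H|^2)^{-cT}\qquad(|y|\le R).
\end{equation}

For arbitrary $v$, put $s=1/(1+|y|)$. The quantity \eqref{PROD} decreases when $v$ is replaced by $sv$, and $\Sigma(K,sv)\ge s^2\Sigma(K,v)$. Applying \eqref{CF} at $sv$, we find that the characteristic function of $U$ under $\p_K^v$ is bounded by $(1+s^2|H|^2)^{-cT}$. Fourier inversion gives a continuous density with $\varpi\le Cs^{-d^2}T^{-d^2/2}$. With \eqref{RHO}, this proves b).

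\medskip\noindent{\bf Step 4.} {\it The expansion.}
Let $|y|\le R$, and fix a small $\delta>0$. By \eqref{CF}, the region $|H|>\delta$ contributes $\cO(e^{-cT})$ to the inversion integral for $\varpi(0)$. On $|H|\le\delta$, substitute $iH=\Theta(\Delta)$ and use \eqref{MGF} and \eqref{FTF}.

The differential of $\Theta$ at $\Delta$ is $D\mapsto D+F\Lambda_G^{-1}(\Delta^\top D+D^\top\Delta)$. By the identity $\det(\mathrm{Id}+PQ)=\det(\mathrm{Id}+QP)$, its determinant is $\det\Lambda_{G+F\Delta}/\det\Lambda_G$. Now $G+F\Delta$ is similar to $K+\Delta F$, and $\det\Lambda_{K'}=\prod_{i\le j}(\mu_i+\mu_j)$. So the form to be integrated is
\[
e^{T\langle\Delta,\Delta\rangle/2}\ \frac{\Xi(K+\Delta F)}{\Xi(K)}\,d\Delta .
\]
It is holomorphic of top degree, hence closed.

Since $\Theta^{-1}(iH)=iH+\cO(|H|^2)$, we can deform the chain $\{\Theta^{-1}(iH):|H|\le\delta\}$ linearly into $\{iH:|H|\le\delta\}$. Along the deformation, the boundary stays in $\re\langle\Delta,\Delta\rangle\le-\delta^2/2$. By Stokes' theorem and \eqref{RHO},
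\[
\rho_T=\Bigl(\frac T{2\pi}\Bigr)^{d^2/2}\int_{|H|\le\delta}e^{-T|H|^2/2}\,\frac{\Xi(K+iHF)}{\Xi(K)}\,dH+\cO(e^{-cT}).
\]
The ratio is holomorphic and uniformly bounded on a fixed complex ball. Expand it to order $2p+1$ and integrate. Under the Gaussian weight, the rows of $HF$ are independent with covariance $\Sigma(K,v)^{-1}/T$. This gives c).\demend

\section{Appendix B: On the geometry of the terraces.}

We use the notation of Section \ref{SS-TER}. Given $\omega$, let $J=\{j:s_j=1\}$ and let $V$ be the range of $\pi_J$. Then $\ker F=V$, the range of $F$ is $\ker\pi_J$, and $\pi_JG=A\pi_J$. We shall use the following controllability property, valid for every $\Delta\in\M$:
\begin{equation}\label{HAUT}
\text{no left eigenvector $w$ of $G+F\Delta$ satisfies both $w^*F=0$ and $w^*u=0$.}
\end{equation}
Indeed, $w^*F=0$ gives $w^*=w^*\pi_J$, and the eigenvalue equation becomes $w^*A\pi_J=\mu w^*$. If also $w^*u=0$, then $w^*$ annihilates all the vectors $A^k\sum_{j\in J}e_j$. These span $V$, since the $\lambda_j$ are distinct. Hence $w=0$.

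\begin{lem}\label{COMP}
The matrix $\tS$ is positive definite on $\cZ$, and the sets $\{\Phi\le R\}$ are compact subsets of $\cZ$.
\end{lem}

\noindent{\bf Proof.} By \eqref{LYAP2}, $\tS=\int_0^\infty e^{-\tK t}(FF^\top+uu^\top)e^{-\tK^\top t}dt$, which is positive definite by \eqref{HAUT}.

If $\Phi\le R$, then $v_0$ is bounded, so $\omega$ lies in a compact set. Also $|\Delta\tS^{1/2}|^2\le2R$. By the Cauchy--Schwarz inequality, for every $t>0$,
\[
\pm\bigl(F\Delta\tS+\tS\Delta^\top F^\top\bigr)\le2t\,\tS+(R/t)FF^\top .
\]
Inserting this in \eqref{LYAP2}, we get
\begin{align*}
(G-tI_d)\tS+\tS(G-tI_d)^\top&\le(1+R/t)FF^\top+uu^\top,\\
(G+tI_d)\tS+\tS(G+tI_d)^\top&\ge(1-R/t)FF^\top+uu^\top .
\end{align*}
For small $t$, the matrix $G-tI_d$ stays in a compact subset of $\cU$, and the first inequality gives $\tS\le CI_d$. For $t=2R$, the second one bounds $\tS$ below by half of
\[
\int_0^\infty e^{-4R\sigma}e^{-G\sigma}(FF^\top+uu^\top)e^{-G^\top\sigma}d\sigma .
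\]
This matrix is continuous in $\omega$, and positive definite by \eqref{HAUT}. So $\tS\ge cI_d$, and $\Delta$ is bounded.

Any limit point satisfies \eqref{LYAP2} with $\tS>0$. Testing this equation on a left eigenvector and using \eqref{HAUT}, we get $\tK\in\cU$. So the limit point is in $\cZ$.\demend

\begin{lem}\label{OPEN}
a) The map $\chi:\cU\times\R^d\to\M$ is open and has dense range.

b) For fixed $\omega$ with $J\ne\emptyset$, the map $\Delta\mapsto\chi(\omega,\Delta)$ is open from $\{\Delta:(\omega,\Delta)\in\cZ\}$ to $\mathcal A_V$.
\end{lem}

\noindent{\bf Proof.} We start with b). Put $\Delta'=\Delta-F^\top\tS^{-1}$ and $\tC=G+F\Delta'$. Then $\chi=K_A+\Delta'F\in\mathcal A_V$, and \eqref{LYAP2} becomes
\begin{equation}\label{LYAP3}
\tC\tS+\tS\tC^\top=uu^\top-FF^\top .
\end{equation}
Conversely, by \eqref{HAUT}, every solution $(\Delta',\tS)$ of \eqref{LYAP3} with $\tS>0$ comes from a point of $\cZ$. Prescribing $\chi\in\mathcal A_V$ amounts to prescribing $\Delta'(I_d-\pi_J)$, and leaves $\Delta'\pi_J$ free. By the implicit function theorem, it suffices to show that the differential of \eqref{LYAP3} in $(\tS,\Delta'\pi_J)$ is onto the symmetric matrices.

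Let $Y$ be symmetric and orthogonal to its range. Let $\mathcal V=\ker F^\top$, which is the range of $\pi_J^\top$. Orthogonality means that
\[
\tC^\top Y+Y\tC=0,\qquad Y\tS\,\mathcal V\subset\mathcal V .
\]
Since $\pi_J\tC=A\pi_J$, the space $\mathcal V$ is invariant under $\tC^\top$, with explosive eigenvalues only. Choose $x\in\mathcal V$ with $u^\top x\ne0$. Applying \eqref{LYAP3} to $x$ and multiplying by $Y$, we get
\[
(u^\top x)\,Yu=-\tC^\top Y\tS x+Y\tS\tC^\top x\in\mathcal V .
\]
Hence $Y\tC^ku=(-\tC^\top)^kYu\in\mathcal V$ for all $k$.

Let $\mathcal G_-$ be the stable spectral subspace of $\tC$, and $\mathcal G_+$ the complementary spectral subspace. By \eqref{LYAP3} and \eqref{HAUT}, every left eigenvector of $\tC$ that annihilates $u$ has a stable eigenvalue. So the span of the vectors $\tC^ku$ contains $\mathcal G_+$, and $Y\mathcal G_+\subset\mathcal V$. But $Y\mathcal G_+$ also lies in the spectral subspace of $\tC^\top$ with nonpositive real parts. Therefore $Y\mathcal G_+=0$. For $x,x'\in\mathcal G_-$, we have $x^\top Yx'=(e^{t\tC}x)^\top Ye^{t\tC}x'$, which tends to $0$ as $t\to\infty$. Thus $Y=0$.

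For openness in a), use the equation $C\Sigma+\Sigma C^\top=vv^\top-I_d$, where $C=\chi(K,v)$, and differentiate in $(\Sigma,v)$. Orthogonality now gives $C^\top Y+YC=0$ and $Yv=0$. The previous paragraph applies with $\mathcal V=\{0\}$.

For density, let $C$ have simple eigenvalues with $\mu_i+\mu_j\ne0$ for all $i,j$. Let $x$ be a cyclic vector of its explosive subspace $E$. The solution of $C\Sigma_1+\Sigma_1C^\top=xx^\top$ is nonnegative with range $E$. The solution of $C\Sigma_0+\Sigma_0C^\top=-I_d$ is positive definite on $E^\perp$, which is the stable subspace of $C^\top$. So $\Sigma=\Sigma_0+t^2\Sigma_1$ is positive definite for large $t$, and $C=\chi(C+\Sigma^{-1},tx)$.\demend

\section{Appendix C: Technical lemmas.}

\begin{lem}\label{TIGHT}
For every $A\in\M$ and $L>0$, there is $R$ such that, for $T$ large, $\p_A(\Phi_A(\hK,V_T)>R)\le e^{-LT}$.
\end{lem}

\noindent{\bf Proof.} We discard three events, each of probability at most $e^{-(L+1)T}$.

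First, $\E_A[\tr S_T]\le e^{CT}$. By Markov's inequality, we may assume that $\tr S_T\le e^{C_1T}$.

Second, let $w$ be a unit vector and $s>0$. The Markov property and Anderson's inequality, applied on successive unit intervals, give
\[
\E_A\bigl[e^{-s\,w^\top S_Tw}\bigr]\le\vartheta(s)^{\lfloor T\rfloor},\qquad \vartheta(s)=\E_A\bigl[e^{-s\lambda_{\min}(S_1)}\bigr].
\]
So $\p_A(w^\top S_Tw\le T/s)\le e^T\vartheta(s)^{\lfloor T\rfloor}$, and $\vartheta(s)\to0$ as $s\to\infty$. Take a union bound over an $e^{-C_1T}$-net of the sphere, which has at most $e^{C_2T}$ points, and choose $s$ large. We may then assume that $S_T\ge\eta TI_d$ for some $\eta>0$.

Third, we use the method of mixtures \cite{dlP}. Put $D=\hA-A$, and average the identity $\E_A[d\p_{A+B}/d\p_A]=1$ over matrices $B$ with independent $\mathcal N(0,1/T)$ entries. This gives
\[
\E_A\Bigl[\det(I_d+S_T/T)^{-d/2}\exp\Bigl(\frac12\tr\bigl(DS_T(S_T+TI_d)^{-1}S_TD^\top\bigr)\Bigr)\Bigr]=1 .
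\]
Under the first two bounds, the determinant is at most $e^{CT}$, and $S_T(S_T+TI_d)^{-1}S_T\ge\frac\eta{1+\eta}S_T$. By Markov's inequality, we may assume that $\tr(DS_TD^\top)\le C_3T$. In particular $|D|^2\le C_3/\eta$. The conclusion follows from
\[
\Phi_A(\hK,V_T)=\frac1{2T}\tr(DS_TD^\top)+\frac T2\tr(S_T^{-1})+\tr\hA .
\]
\demend

The last lemma collects known facts.

\begin{lem}\label{LAPL}
Let $Z$ be a compact semialgebraic subset, of positive volume, of a smooth real algebraic manifold of dimension $k_0$.

a) Let $\Phi$ and $b$ be real analytic near $Z$, and let $m$ be the essential infimum of $\Phi$ on $Z$. For some integer $q$, the function $e^{Tm}\int_Zb\,e^{-T\Phi}$ has a complete asymptotic expansion in the functions $T^{-k/q}(\log T)^l$, with $k\ge0$ and $0\le l<k_0$. If $b>0$ almost everywhere, this expansion is nonzero and its leading coefficient is positive.

b) A continuous semialgebraic function $g$ on $Z$ is H\"older continuous. If its zero set is null, the volume of $\{|g|\le t\}$ is $\cO(t^\gamma)$ for some $\gamma>0$.
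\end{lem}

Part a) is a consequence of Hironaka's resolution of singularities: see \cite[Chapter 7]{AGV}, and \cite[Theorem 2.10]{L} for domains with boundary. Up to null sets, $Z$ is a finite disjoint union of sets defined by polynomial inequalities in a chart, and one applies that theorem to each of them. A signed $b$ is a difference of two positive amplitudes. Part b) follows from the \L ojasiewicz inequality \cite{BCR} and the linear bound on the volume of tubes around semialgebraic sets of lower dimension \cite{YC}.

\end{document}
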